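\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\pich}{\pi_{\wedge}}
\newcommand{\pipal}{\pi_{\wedge}^{\mathsf{pal}}}

\title{Vanishing Cherry Tur\'an Density: A Short Proof without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cherry Tur\'an density $\pich(F)$ is the threshold for the appearance of a
$3$-uniform hypergraph $F$ in hosts whose edges are spread evenly over paths of
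length two. Lin, Ma and Zhou recently proved that $\pich(F)=0$ exactly when $F$
is max-layered. We give a short, elementary proof of their theorem.

First, we embed max-layered hypergraphs without the hypergraph regularity
method, and without any other regularity lemma. Second, we obtain the converse
from a known palette of labeled trees by a single pruning, which replaces the
merging procedures and the analysis of directed cycles in the earlier proofs.
The only outside results we use are Ramsey's theorem and the inequalities of
Jensen and Hoeffding.
\end{abstract}

\section{Introduction}

Tur\'an's problem asks for the edge density at which a large hypergraph must
contain a given one. For $3$-uniform hypergraphs, or \emph{$3$-graphs}, the
answer is seldom known, but the degenerate case is understood.
Erd\H{o}s~\cite{Erdos} showed that the threshold is zero precisely for the
$3$-partite $3$-graphs. This paper concerns the corresponding statement for hosts
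that satisfy a strong uniformity condition.

We write $[n]=\{1,\dots,n\}$ and abbreviate sets $\{x,y\}$ and $\{x,y,z\}$ to
$xy$ and $xyz$. The \emph{shadow} $\partial F$ of a $3$-graph $F$ is the set of
pairs covered by its edges. The supremum of the empty set is taken to be $0$.

\subsection{Uniform Tur\'an densities and their behavior at zero}

Tur\'an problems for uniformly dense hosts go back to Erd\H{o}s and
S\'os~\cite{ES}, and three versions have been studied; see~\cite{Reiher}. The
$3$-graphs of density zero were determined by Reiher, R\"odl and
Schacht~\cite{RRSzero} for the vertex-set version, and by
Lamaison~\cite{Lamaison} for the vertex-pair version.

The third version comes from~\cite{RRScherry}. Given a $3$-graph $H=(V,E)$ and
$P,Q\subseteq V\times V$, let $\mathcal K(P,Q)$ consist of all $(x,y,z)$ with
$(x,y)\in P$ and $(y,z)\in Q$, and let $e(P,Q)$ count those with $xyz\in E$. We
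call $H$ \emph{$(d,\mu)$-dense} if
\begin{equation}\label{eq:dense}
 e(P,Q)\ge d\,|\mathcal K(P,Q)|-\mu|V|^3
 \qquad\text{for all }P,Q\subseteq V\times V.
\end{equation}
The \emph{cherry Tur\'an density} $\pich(F)$ is the supremum of those
$d\in[0,1]$ for which arbitrarily large $F$-free $(d,\mu)$-dense $3$-graphs
exist for every $\mu>0$. Schacht~\cite{Schacht} asked when it vanishes. The
answer involves the following notion.

\begin{definition}[Max-layered $3$-graphs~\cite{Lamaison}]
Given a linear order $\prec$ on $V(F)$ and a coloring $\lambda$ of $\partial F$,
the \emph{pattern} of an edge $uvw$ with $u\prec v\prec w$ is
$(\lambda(uv),\lambda(uw),\lambda(vw))$. We call $F$ \emph{max-layered} if
$\prec$ and $\lambda:\partial F\to\N$ can be chosen so that every pattern attains
its maximum in just one position, and different patterns have different maxima.
Such a pair $(\prec,\lambda)$ is a \emph{witness}.
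\end{definition}

\begin{theorem}[Lin, Ma and Zhou~\cite{LMZ}]\label{thm:main}
A $3$-graph $F$ satisfies $\pich(F)=0$ if and only if it is max-layered.
\end{theorem}

There is a companion statement for palettes. A \emph{palette}
$\mathscr P=(\mathscr C,\mathscr A)$ has a finite nonempty color set $\mathscr C$
and a set $\mathscr A\subseteq\mathscr C^3$ of \emph{admissible} triples. We say
that $F$ \emph{admits} $\mathscr P$ if, for some order and some coloring
$\partial F\to\mathscr C$, all patterns are admissible. The \emph{minimum
codegree} of $\mathscr P$ is the largest $\delta$ such that any colors placed in
any two positions extend to an admissible triple in at least
$\delta|\mathscr C|$ ways. Let $\pipal(F)$ be the supremum of the minimum
codegrees of the palettes that $F$ does not admit.

\begin{theorem}[Lin, Ma and Zhou~\cite{LMZ}; Yang~\cite{Yang}]\label{thm:palette}
A $3$-graph $F$ satisfies $\pipal(F)=0$ if and only if it is max-layered.
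\end{theorem}

\subsection{Our results}

We give a self-contained proof of both theorems, which simplifies each of the
two implications.

To show that max-layered $3$-graphs have $\pich(F)=0$, Lin, Ma and Zhou pass to
reduced $3$-graphs by a theorem of Reiher~\cite{Reiher}, which rests on the
hypergraph regularity method. They then apply selection lemmas
from~\cite{GKL,RRSzero}. We know of no earlier proof of this implication that
avoids hypergraph regularity. Here its role is taken by Lemma~\ref{lem:book},
which has a one-page proof by averaging.

For the converse, the proof in~\cite{LMZ} encodes each vertex order and each
choice of a distinguished pair in every edge as a system of equations. It makes
each system unsolvable by an induction that merges variables and ends in a
position conflict or a directed cycle, and then takes a product.
Yang~\cite{Yang}, who treats palettes of every uniformity and follows a
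construction of Yang, Fang and Chen~\cite{YFC}, instead uses one palette of
labeled trees. He merges classes of pairs repeatedly while shortening the trees,
and then proves that a dependency digraph is acyclic. We use essentially Yang's
palette and obtain his bound. Our contribution here is that the witness can be
written down in one step.

\subsection{Proof overview and organization}

\paragraph{Embedding max-layered $3$-graphs.}
Call a $3$-graph frequent if its density in a fixed sequence of dense hosts does
not tend to zero. By~\eqref{eq:dense}, a frequent $3$-graph stays frequent when
we add a suitable $d$-fraction of any list of triples through uncovered pairs.
We apply this to an auxiliary $3$-graph defined by a random coloring of pairs.
Thus the quasirandom coloring is supplied by us, and need not be extracted from
the host. The added triples may be unevenly distributed, but we only need to
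find one fixed $3$-graph with their help, and the next step starts with a fresh
coloring. In this way we introduce one new color at a time. Ramsey's theorem
then assembles these colors into a layer.

Induction over the layers is also the plan of~\cite{LMZ}, and our Ramsey
argument is modeled on Lamaison's proof of a selection
lemma~\cite[Section~3]{Lamaison}. Rebuilding an auxiliary structure for one pair
of parts at a time is in the spirit of the partite construction of
Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. Imposing conditions on one edge at a time
is a standard counting device; compare~\cite{KNRS}.

\paragraph{The converse.}
The colors are labeled binary trees in which no label repeats along a downward
path. Given a coloring of $\partial F$, cut every tree off at the labels that do
not occur as root labels. The pruned trees are too shallow to be affected by the
bounded depth of the palette, and listing them by size gives a witness.

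\paragraph{Organization.}
Section~\ref{sec:prelim} collects three standard facts, with proofs.
Section~\ref{sec:main} derives the theorems from two key lemmas, which are proved
in Sections~\ref{sec:zero} and~\ref{sec:positive}. Section~\ref{sec:remarks}
contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two probabilistic facts}

For $U,W\subseteq[n]$, put $\Gamma(U,W)=\{(x,y)\in U\times W:x<y\}$. A coloring
of the pairs of $[n]$ with $q$ colors is \emph{$\eps$-uniform} if, for all $U$
and $W$, each color appears on at least $|\Gamma(U,W)|/q-\eps n^2$ members of
$\Gamma(U,W)$.

\begin{lemma}\label{lem:uniform}
For all $q\ge1$ and $\eps>0$, an $\eps$-uniform coloring exists whenever $n$ is
large enough.
\end{lemma}

\begin{proof}
Color the pairs independently and uniformly. By Hoeffding's inequality, a given
choice of $U$, $W$ and a color fails with probability at most
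$e^{-2\eps^2n^2}$. There are only $4^nq$ choices.
\end{proof}

The next fact is the counting form of Erd\H{o}s's theorem~\cite{Erdos}.

\begin{lemma}\label{lem:box}
Let $\D$ have density at least $\delta$ in a product $Z_1\times\dots\times Z_r$
of finite sets. Draw $s$ points from each $Z_h$, all uniformly and independently.
With probability at least $\delta^{s^r}$, every tuple formed by one drawn point
from each $Z_h$ lies in $\D$.
\end{lemma}

\begin{proof}
Let $p_h$ be the probability of the same event when we draw $s$ points from each
of $Z_1,\dots,Z_h$ and one point from each other set. Then $p_0\ge\delta$. Given
the points outside $Z_h$, the points in $Z_h$ succeed independently and with
equal probability. So $p_h\ge p_{h-1}^s$ by Jensen's inequality.
\end{proof}

\subsection{Palette lower bounds}

The following inequality appears in~\cite{LMZ}. We verify it directly, using the
construction that originates with R\"odl~\cite{Rodl}.

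\begin{lemma}\label{lem:lower}
Every $3$-graph $F$ satisfies $\pipal(F)\le\pich(F)$.
\end{lemma}

\begin{proof}
Let $\mathscr P$ be a palette not admitted by $F$, with $q$ colors and minimum
codegree $\delta$. Take an $\eps$-uniform coloring $\chi$ of the pairs of $[n]$
with these colors. The triples with admissible patterns form an $F$-free
$3$-graph $H$ on $[n]$.

Given $P$ and $Q$, discard the at most $3n^2$ members of $\mathcal K(P,Q)$ with a
repeated entry. Sort the other members $(x,y,z)$ into at most $6q^2n$ classes
according to the vertex $y$, the relative order of $x,y,z$, and the colors
$\chi(xy)$ and $\chi(yz)$. Within a class, either the pairs $(x,z)$ or the pairs
$(z,x)$ form a set $\Gamma(U,W)$, and at least $\delta q$ values of $\chi(xz)$
make $xyz$ an edge. Hence a class of size $g$ contributes at least
$\delta g-q\eps n^2$ to $e(P,Q)$. Summing gives
\[
 e(P,Q)\ge\delta|\mathcal K(P,Q)|-3n^2-6q^3\eps n^3.
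\]
Since $\eps$ can be arbitrarily small and $n$ arbitrarily large,
$\pich(F)\ge\delta$.
\end{proof}

\section{Proofs of the characterization theorems}\label{sec:main}

The two key lemmas are as follows. The bound in the second is that of
Yang~\cite{Yang}.

\begin{lemma}\label{lem:zero}
Every max-layered $3$-graph $F$ has $\pich(F)=0$.
\end{lemma}

\begin{lemma}\label{lem:positive}
If $F$ is not max-layered, then $\pipal(F)\ge(3L)^{-L}$, where
$L=2^{|\partial F|+1}-1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:palette}]
By Lemma~\ref{lem:lower}, $0\le\pipal(F)\le\pich(F)$. Both densities vanish for
max-layered $F$ by Lemma~\ref{lem:zero}, and both are positive for every other
$F$ by Lemma~\ref{lem:positive}.
\end{proof}

\section{Proof of Lemma~\ref{lem:zero}}\label{sec:zero}

Throughout this section, fix $d\in(0,1]$ and $3$-graphs $H_1,H_2,\dots$ such that
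$H_n$ is $(d,1/n)$-dense and has at least $n$ vertices. We set up the language
and state an extension lemma, then deduce Lemma~\ref{lem:zero}, and finally prove
the extension lemma.

\subsection{Frequent $3$-graphs and templates}

Let $t(G,H)$ be the probability that a uniformly random map $V(G)\to V(H)$ sends
every edge of $G$ onto an edge of $H$. We call $G$ \emph{frequent} if $t(G,H_n)$
does not tend to $0$. Edgeless $3$-graphs are frequent, and so are subgraphs of
frequent $3$-graphs. The density of the hosts is used only in the next lemma.

\begin{lemma}\label{lem:add}
Let $Y$ be frequent, and let $e_1,\dots,e_r$ be a list of triples in $V(Y)$,
possibly with repetitions, each containing a pair outside $\partial Y$. Then some
frequent $3$-graph $R\supseteq Y$ on $V(Y)$ contains at least $dr$ entries of the
list.
\end{lemma}

\begin{proof}
Take a uniformly random map $\phi:V(Y)\to V(H_n)$, and let $R_n$ consist of the
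triples that it sends onto edges. Consider an entry $xyz$ with
$xz\notin\partial Y$, and fix the images of all other vertices. No edge of $Y$
contains both $x$ and $z$, so the event $Y\subseteq R_n$ now says that
$(\phi(x),\phi(y))\in P$ and $(\phi(y),\phi(z))\in Q$ for certain sets $P,Q$.
Applying~\eqref{eq:dense} and averaging, we get
\[
 \Pr(Y\subseteq R_n\text{ and }xyz\in R_n)\ge d\Pr(Y\subseteq R_n)-1/n.
\]
There are finitely many $3$-graphs on $V(Y)$, and $Y$ is frequent. So along a
subsequence, $R_n$ converges in distribution to a random $3$-graph $R_\infty$
with $\Pr(Y\subseteq R_\infty)>0$. Conditional on $Y\subseteq R_\infty$, every
entry lies in $R_\infty$ with probability at least $d$. Hence some outcome $R$ of
positive probability contains $Y$ and at least $dr$ entries. It is frequent
because $t(R,H_n)\ge\Pr(R_n=R)$.
\end{proof}

To record which $3$-graphs are known to be frequent, we use patterns that may
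depend on the location of an edge. These are the reduced $3$-graphs
of~\cite{Reiher} with no density requirement. Indices and colors below are
positive integers.

\begin{definition}[Templates]
A \emph{type} is a set of three indices with a color on each of its three pairs.
A \emph{template} is a finite set of types. A \emph{marking} of a $3$-graph $G$
gives each vertex $v$ an index $\iota(v)$ and each pair $uv\in\partial G$ a color
$\lambda(uv)$, so that $\iota$ is injective on every edge. Each edge then
inherits a type. We say that $G$ \emph{follows} a template $T$ if, under some
marking, the types of all its edges lie in $T$. The template is \emph{good} if
every $3$-graph that follows it is frequent.
\end{definition}

\begin{lemma}[Extension lemma]\label{lem:book}
Let $T$ be a good template in which the color $c$ does not occur. Let $i\ne j$ be
indices, and let $K$ be a finite set of other indices. For each $k\in K$, let
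$\tau_k$ be a type on $ijk$ that gives $ij$ the color $c$. Then
$T\cup\{\tau_k:k\in S\}$ is good for some $S\subseteq K$ with $|S|\ge d|K|/2$.
\end{lemma}

\subsection{Adding a layer}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
We show that every max-layered $F$ is frequent. This suffices: if $\pich(F)>0$,
then $d$ and the hosts can be chosen with every $H_n$ being $F$-free. Only
non-injective maps then contribute to $t(F,H_n)$, so
$t(F,H_n)\le|V(F)|^2/n\to0$.

Let $(\prec,\lambda)$ be a witness for $F$, and let $\B$ be its set of patterns.
We use induction on $|\B|$. If $\B$ is empty, then $F$ is edgeless. Otherwise,
let $\ell$ be the largest entry of any pattern. It occurs in only one pattern
$\bb$, and only once there. Put $f=|V(F)|$ and $r=\lceil2f/d\rceil$. By Ramsey's
theorem, there is an $m$ such that every coloring of the $f$-subsets of $[m]$
with $\binom f2$ colors has a monochromatic set of size $3r+2$.

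We read a type on $i<j<k$ as a pattern by listing the colors of $ij,ik,jk$. Let
$T_0$ consist of all types on triples of $[m]$ with pattern in
$\B\setminus\{\bb\}$. If a $3$-graph follows $T_0$, then ordering its vertices by
index, with ties broken arbitrarily, gives a witness with fewer than $|\B|$
patterns. So $T_0$ is good by induction.

Say that an index $k$ \emph{fits} a pair $p\not\ni k$ if the type on $p\cup\{k\}$
with pattern $\bb$ puts $\ell$ on $p$. According to the position of $\ell$ in
$\bb$, this means that $k$ lies before, between, or after the elements of $p$.
Let $\tau(p,k,c)$ be this type with $\ell$ replaced by $c$. Starting from $T_0$,
apply Lemma~\ref{lem:book} once for every pair $p\subseteq[m]$ and every set
$K\subseteq[m]$ of indices that fit $p$. Each time, use an unused color $c$ and
the types $\tau_k=\tau(p,k,c)$. The result is a good template $T\supseteq T_0$.

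Call a set $S\subseteq[m]$ \emph{$p$-linked} if there is a color $c$ such that
$\tau(p,k,c)\in T$ for all $k\in S$ that fit $p$. By construction, each of the
above sets $K$ has a $p$-linked subset of size at least $d|K|/2$.

We claim that some $f$-set $J\subseteq[m]$ is $p$-linked for every pair
$p\subseteq J$. If not, color each $J$ by the two positions in $J$ of a pair for
which it fails, and take a monochromatic set of size $3r+2$. Let $p$ consist of
its $(r+1)$st and $(2r+2)$nd elements. They divide the other elements into three
blocks of size $r$, and the elements that fit $p$ form one of the blocks. Shrink
that block to a $p$-linked subset of size at least $dr/2\ge f$. All three blocks
still have at least $f$ elements. We can therefore extend $p$, using elements of
the blocks, to an $f$-set in which $p$ occupies the two failing positions. This
set is $p$-linked, a contradiction.

Identify $V(F)$ with $J$, preserving the order. Recolor each pair $p$ with
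$\lambda(p)=\ell$ by a color $c_p$ which shows that $J$ is $p$-linked. An edge
whose pattern was not $\bb$ is unaffected, and its type lies in $T_0$. An edge
whose pattern was $\bb$ has the form $p\cup\{k\}$, where $p$ is its only
recolored pair and $k$ fits $p$. Its type is now $\tau(p,k,c_p)\in T$. Thus $F$
follows $T$, and so $F$ is frequent.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:book}}

\begin{proof}
We may assume that $\kappa=|K|\ge1$. Suppose that the lemma fails. For every
$S\subseteq K$ with $|S|\ge d\kappa/2$, fix a marked $3$-graph $G_S$ that is not
frequent and whose edges have types in $T\cup\{\tau_k:k\in S\}$. Choose $m,q,s$
so that all indices occurring in these markings, in $T$ or in the $\tau_k$ lie in
$[m]$, all colors lie in $[q]$, and every $G_S$ has at most $s$ vertices. Put
\[
 \beta=\tfrac12q^{-2\kappa-1},\qquad
 \delta=2^{-\kappa-1}d\beta,\qquad
 \gamma=q^{-s^2}\delta^{s^{\kappa+2}}.
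\]
Take $\eps>0$ with $(2\kappa+1)\eps\le\beta$ and $s^2\eps<\gamma/2$. For a large
$N>2s^2/\gamma$, Lemma~\ref{lem:uniform} gives an $(\eps/m^2)$-uniform coloring
$\chi$ of the pairs of $[mN]$ with colors in $[q]$. Divide $[mN]$ into intervals
$X_1,\dots,X_m$ of length $N$, and give the points of $X_h$ the index $h$. Every
triple that meets three intervals now has a type.

We will twice use the following observation. Suppose that several points are
drawn independently, each uniformly from one of the intervals, and that two of
them, $x$ and $y$, come from different intervals. Let $\mathcal E$ be an
intersection of events none of which involves both $x$ and $y$. Once the other
points are fixed, $\mathcal E$ has the form $(x,y)\in U\times W$. So the
uniformity of $\chi$ gives
\begin{equation}\label{eq:pair}
 \Pr(\mathcal E\text{ and }\chi(xy)=a)\ge\Pr(\mathcal E)/q-\eps
 \qquad\text{for every }a\in[q].
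\end{equation}

\smallskip\noindent
\emph{Step 1: choosing $S$.}
Let $Z=\prod_{h\in K\cup\{i,j\}}X_h$. Call $(x_h)\in Z$ a \emph{book} if
$x_ix_jx_k$ has type $\tau_k$ for every $k\in K$, and call these triples its
\emph{pages}. This prescribes the colors of $2\kappa+1$ pairs.
Applying~\eqref{eq:pair} to them in turn shows that the books have density at
least $q^{-2\kappa-1}-(2\kappa+1)\eps\ge\beta$ in $Z$.

Let $Y$ be the $3$-graph on $[mN]$ formed by all triples with type in $T$. It is
frequent because $T$ is good. Every page contains a pair of color $c$, and no
such pair lies in $\partial Y$. Apply Lemma~\ref{lem:add} to the list of all
pages of all books. We obtain a frequent $R\supseteq Y$ that contains, on
average, at least $d\kappa$ pages of a book. Hence at least a $d/2$ fraction of
the books have at least $d\kappa/2$ pages in $R$. By the pigeonhole principle,
there is a set $S\subseteq K$ with $|S|\ge d\kappa/2$ such that
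\[
 \D=\{\text{books }(x_h):x_ix_jx_k\in R\text{ for all }k\in S\}
\]
has density at least $\delta$ in $Z$.

\smallskip\noindent
\emph{Step 2: finding $G_S$ in $R$.}
Let $(\iota,\lambda)$ be the marking of $G_S$. Send each vertex $v$ independently
to a uniform point $x_v\in X_{\iota(v)}$. Call an edge of $G_S$ \emph{new} if its
type is not in $T$, and let $\mathcal E$ be the event that every new edge is sent
to an edge of $R$ of the same type. Draw extra points so that each factor of $Z$
receives exactly $s$ points. If all the resulting tuples lie in $\D$, then
$\mathcal E$ holds. Thus $\Pr(\mathcal E)\ge\delta^{s^{\kappa+2}}$ by
Lemma~\ref{lem:box}.

On $\mathcal E$, we have $\chi(x_ux_v)=\lambda(uv)$ whenever $uv$ lies in a new
edge. Impose this equation on the remaining pairs of $\partial G_S$, one at a
time. Such a pair lies in no new edge, so~\eqref{eq:pair} applies at each step.
Therefore, with probability at least $\gamma-s^2\eps>\gamma/2$, the event
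$\mathcal E$ holds and every pair of $\partial G_S$ keeps its color. Two vertices
have the same image with probability at most $s^2/N<\gamma/2$, so some such map
is injective. It sends the new edges into $R$. It sends the other edges to
triples with type in $T$, hence into $Y\subseteq R$. Thus the frequent $3$-graph
$R$ contains a copy of $G_S$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:positive}}\label{sec:positive}

We use labeled trees as in~\cite{Yang,YFC}, and describe the admissible triples
by three functions as in~\cite{LMZ}. In all trees, left and right children are
distinguished.

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Put $M=|\partial F|$. The complete binary tree with $M+1$ levels has
$L=2^{M+1}-1$ nodes. Let $\mathscr C$ be the set of its labelings by elements of
$[3]\times[L]$ in which no label repeats along a downward path. Then
$1\le|\mathscr C|\le(3L)^L$.

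For $r\in[3]$ and $a,b\in\mathscr C$, define $g_r(a,b)\in\mathscr C$ as follows.
Its left and right branches are the top $M$ levels of $a$ and of $b$. These
branches have $L-1$ nodes in total, so some label with first coordinate $r$
occurs in neither. Give the root such a label. Let $\mathscr P$ be the palette
with admissible triples
\[
 (g_1(a,b),a,b),\qquad(a,g_2(a,b),b),\qquad(a,b,g_3(a,b))
 \qquad(a,b\in\mathscr C).
\]
Its minimum codegree is at least $1/|\mathscr C|$. It remains to show that if $F$
admits $\mathscr P$, with order $\prec$ and coloring $\varphi$, then $F$ is
max-layered.

Let $\Lambda$ be the set of root labels of the trees in $\varphi(\partial F)$, so
that $|\Lambda|\le M$. For $a\in\varphi(\partial F)$, obtain $a^*$ by deleting
every node whose label is outside $\Lambda$, together with its descendants. The
root survives. Since labels along a downward path are distinct, \emph{$a^*$ lies
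within the top $M$ levels of $a$}.

Consider an edge of $F$. For some $r$, its pattern has a color $c=g_r(a,b)$ in
position $r$ and the colors $a,b$, in this order, in the other positions. By the
previous paragraph, the left and right branches of $c^*$ are exactly $a^*$ and
$b^*$. So $c^*$ has more nodes than either of them. Moreover, $c^*$ determines
$a^*$ and $b^*$, and its root label determines $r$.

List the distinct trees $\varphi(p)^*$, for $p\in\partial F$, in order of size,
breaking ties arbitrarily. Let $\lambda(p)$ be the place of $\varphi(p)^*$ in the
list. With respect to $(\prec,\lambda)$, the pattern of the edge above has its
unique maximum at the place of $c^*$, and this maximum determines the whole
pattern. Hence $(\prec,\lambda)$ is a witness.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Section~\ref{sec:zero} shows that a max-layered $F$ is frequent for every choice
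of the hosts. This yields many copies of $F$: for each $d>0$ there is an $\eta>0$
such that $t(F,H)\ge\eta$ for all $(d,\eta)$-dense $H$ with at least $1/\eta$
vertices. Otherwise, counterexamples for $\eta=1/n$ would form a sequence in
which $F$ is not frequent.

Lin, Ma and Zhou~\cite{LMZ} also prove that zero is not a jump for the cherry and
vertex-pair densities. That is a separate theorem, and we have not revisited it.
It would be interesting to know whether the argument of Section~\ref{sec:zero}
can be adapted to remove hypergraph regularity from the characterizations
in~\cite{RRSzero,Lamaison} as well.

\end{document}
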